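\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Einfty}{\mathcal{E}_\infty}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\SHf}{\mathbf{SH}^{\mathrm{fsyn}}}
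\newcommand{\Corr}{\mathbf{Corr}^{\mathrm{fsyn}}}
\newcommand{\Germ}{\mathbf{Germ}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Pre}{\mathrm{PSh}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sus}{\Sigma^\infty_{\T}}
\newcommand{\Susn}{\Sigma^{\infty-n}_{\T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\let\phi\varphi

\title{Modules over algebraic cobordism without framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto, Hoyois, Khan, Sosnilo, and Yakerson identified $\MGL$-modules over an
arbitrary scheme with motivic spectra equipped with finite syntomic transfers.
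We give a direct proof of this theorem, including the symmetric monoidal
structure and the naturality in the base. The argument comes down to a few
explicit $\A^1$-homotopies between germs of correspondences. It uses neither
framed correspondences nor derived schemes, and it does not pass through the
case of a field.
\end{abstract}

\maketitle
\tableofcontents
\parskip 0.15cm

\section{Introduction}

This article gives a short proof of the following theorem of Elmanto, Hoyois,
Khan, Sosnilo, and Yakerson \cite[Theorem 4.1.3]{EHKSY}.

\begin{mainthm}
For every scheme $S$, the forgetful functor $\SHf(S)\to\SH(S)$ lifts to a
symmetric monoidal equivalence
\[
\SHf(S)\simeq\Mod_{\MGL}(\SH(S)),
\]
and this equivalence is natural in $S$.
\end{mainthm}

Here $\SHf(S)$ is the $\infty$-category of motivic spectra with finite syntomic
transfers. The proof has two ingredients:
\begin{itemize}
\item an $\Einfty$-orientation of $\SHf(S)$, obtained by transferring along
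nonlinear maps between vector bundles;
\item a computation of the motivic spectrum underlying the free object of
$\SHf(S)$ on a smooth $S$-scheme.
\end{itemize}

\subsection{The original proof}
In \cite{EHKSY} the theorem is deduced from a description of motivic Thom
spectra by framed correspondences. That route has three substantial inputs. The
first is the reconstruction theorem $\SH\simeq\SH^{\mathrm{fr}}$
\cite{EHKSY1,Hoy21}, which builds on \cite{GP}. The second is the cone theorem
over infinite fields \cite{GNP,Dru}. The third is a theory of twisted framed
correspondences between derived schemes, which supplies the multiplicative
structure and the base change theorem needed to reduce to fields. We know of no
other proof.

None of these inputs is used below, nor is any result of \cite{EHKSY}. We rely
on the foundations of $\SH$, on the construction of the $\Einfty$-ring $\MGL$
in \cite[\S16]{BH}, and on standard commutative algebra. The paper \cite{EHKSY}
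also treats other Thom spectra and computes their infinite loop spaces. We do
not reprove those results, and we have not compared the equivalence constructed
here with the one constructed there.

\subsection{Germs and Thom spaces}
Let $V$ be smooth and let $C\subset V$ be closed. Nisnevich-locally, a
correspondence $X\leftarrow Z\to V$ taken modulo correspondences to $V-C$ is
the same thing as its germ along the \emph{support} $Z_0=Z\times_VC$. To
specify such a germ, one needs only $Z_0$ to be finite over $X$. We exploit
this freedom twice.

First, let $\phi\colon F\to E$ be a polynomial map between vector bundles of
the same rank, with an isolated zero at the origin of each fiber. Its transpose
is a germ, and it induces a map $\Th(E)\to\Th(F)$ in $\SHf$. The space of all
such $\phi$ is $\A^1$-contractible. Hence these maps are Thom isomorphisms, and
they are automatically coherent.

Second, the unit of $\SHf$ has an underlying prespectrum whose $n$th space
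consists of germs $X\leftarrow Z\to\A^n$ along the preimage of $0$. By using
additional suspension coordinates to separate the points of $Z_0$, we may
stably assume that $Z_0\to X$ is a closed immersion. Then $Z$ is locally a
subscheme of $\A^n_X$, cut out by a section of a vector bundle of rank $n$.
Choosing the bundle and the section is a contractible choice, and we arrive at
the $n$th space of $\MGL$.

\subsection{Analogies with topology}
The space $\Omega^\infty\Sigma^\infty S^n$, for $n\geq1$, is modeled by finite
sets labeled in $S^n$, where a point disappears when its label reaches the base
point \cite{Segal}. The sets with at most one element form a copy of $S^n$, and
these inclusions assemble into a stable equivalence as $n$ varies.
Proposition~\ref{prop:embedded} is the algebraic version of this fact. The new
feature in algebraic geometry is that a single point can be nonreduced. Its
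equations are what turns the sphere into a Thom space.

\subsection{Related work}
Several steps adapt known arguments. The description of a quotient by
quasi-finite correspondences (Proposition~\ref{prop:germs}) is modeled on the
elementary half of the proof of the cone theorem \cite{GNP,Dru}; see also the
account of Bachmann and Elmanto \cite[\S3]{BE}. The device of making equations
quasi-finite by adding terms of high degree occurs in the same circle of ideas.
Lemma~\ref{lem:forget} follows \cite[\S3.2]{EHKSY1} and \cite[\S2]{BE}. In
Proposition~\ref{prop:embedded}, the contractibility of the space of embeddings
is a variant of \cite[Lemma 2.3.22]{EHKSY1}, and the homotopy ends at a
Pontryagin--Thom collapse like the one in Voevodsky's notes \cite{Voe}.
Proposition~\ref{prop:labels} uses the contraction from the proof of the
localization theorem of Morel and Voevodsky \cite[\S3, Theorem 2.21]{MV}. The
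final reduction to free modules is the usual one, and it is also made in
\cite{EHKSY}.

Zhang \cite{Zhang} has recently studied framed and finite syntomic transfers
without $\A^1$-invariance, using the derived twisted correspondences of
\cite{EHKSY}. Finite flat transfers were studied by Bachmann \cite{Bac}; see
Remark~\ref{rem:flat}.

\subsection{Conventions and notation}
Presheaves take values in spaces, and $\Pre_\Sigma$ denotes presheaves taking
finite sums to products. The \emph{stalks} of a presheaf on $\Sm_S$ are its
Nisnevich stalks at points of smooth $S$-schemes. We regard them as values on
henselian local schemes. We only use stalks to detect Nisnevich equivalences
between presheaves of groupoids, so hypercompleteness plays no role.

Vector bundles are identified with their total spaces. We put
$\Th(E)=E/(E-0)$, $\T^n=\Th(\A^n)$, and $\Susn=\Sigma_\T^{-n}\Sus$. An
\emph{\'etale neighborhood} of a closed subscheme $W\subset Z$ is an \'etale
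map $U\to Z$ that is an isomorphism over $W$. These form a pro-object, denoted
by $Z^h$ when $W$ is understood.

If $S$ is affine, then $\Omega_\T$ preserves filtered colimits of pointed
motivic spaces, and the spectra $\Susn Y_+$ with $Y$ smooth and affine are
compact generators of $\SH(S)$ \cite[Appendix C]{Hoy14}. By Zariski descent, it
is enough to take those $Y$ that are \'etale over some $\A^r_S$.

\section{Germs of finite syntomic correspondences}

In \S\ref{ssec:transfers} we recall the definition of $\SHf(S)$ and its formal
properties. In \S\ref{ssec:germs} we describe the free sheaf with transfers on
a quotient $V/(V-C)$, and in \S\ref{ssec:criteria} we record two criteria for
motivic equivalences.

\subsection{Spectra with transfers}\label{ssec:transfers}
Smooth $S$-schemes and spans $X\leftarrow Z\to Y$ with finite syntomic left leg
form a semiadditive symmetric monoidal $(2,1)$-category $\Corr(\Sm_S)$. We
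write $\h(Y)$ for the presheaf represented by $Y$. One obtains $\SHf(S)$ from
$\Pre_\Sigma(\Corr(\Sm_S))$ by imposing Nisnevich descent and
$\A^1$-invariance and then passing to $\T$-spectra. At each stage, $\gamma^*$
denotes the symmetric monoidal functor that adds transfers to a pointed object,
and $\gamma_*$ denotes its right adjoint.

These constructions are natural in $S$. If $f\colon X\to S$ is smooth, base
change of correspondences is right adjoint to the forgetful functor
$\Corr(\Sm_X)\to\Corr(\Sm_S)$. This has the same formal consequences as for
$\SH$. The functor $f^*$ has a left adjoint $f_\sharp$, which commutes with
$\gamma^*$ and satisfies base change and the projection formula. The presheaf
$\SHf(-)$ is a Zariski sheaf, and $\SHf(X)\to\SHf(X\times\A^m)$ is fully
faithful.

\begin{lem}\label{lem:forget}
\leavevmode

\noindent{\em(i)} On $\Pre_\Sigma(\Corr(\Sm_S))$, the functor $\gamma_*$
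commutes with Nisnevich sheafification and with motivic localization.

\noindent{\em(ii)} If $S$ is affine, $\gamma_*\colon\SHf(S)\to\SH(S)$ is
conservative and preserves colimits. It sends the spectrum associated with a
prespectrum $(F_n)_n$ to $\colim_n\Susn\gamma_*F_n$.
\end{lem}

\begin{proof}
(i) The functor $\gamma_*$ preserves local objects and sifted colimits, and we
must show that it preserves local equivalences. By \cite[Lemma 2.10]{BH}, the
Nisnevich equivalences are generated under sifted colimits and 2-out-of-3 by
the maps $\gamma^*R_+\to\h(Y)$, where $R$ is the sieve of a Nisnevich cover
$\{Y_i\to Y\}$. For motivic equivalences one adds the maps
$\h((\A^1\times Y)\sqcup Y')\to\h(Y\sqcup Y')$, which are $\A^1$-homotopy
equivalences by scaling. Since $\h$ preserves \v Cech nerves, $\gamma^*R_+$ is
the subpresheaf of $\h(Y)$ on the spans whose right leg lifts to a finite sum
of the $Y_i$. It has the same stalks as $\h(Y)$, because a finite scheme over a
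henselian local scheme is a finite sum of henselian local schemes.

(ii) On motivic spaces, $\gamma_*$ is conservative and commutes with
$\Omega_\T$ and, by (i), with filtered colimits. So with or without transfers,
filtered colimits of spectra are computed levelwise, and the spectrum
associated with $(F_n)_n$ has $n$th space
$\colim_k\Omega^k_\T L_{\mathrm{mot}}F_{n+k}$. All claims follow, since the
stable functor $\gamma_*$ is exact and is computed levelwise.
\end{proof}

\subsection{Germs}\label{ssec:germs}
A \emph{pair} $(V,C)$ over $S$ consists of a smooth $S$-scheme $V$ and a
finitely presented closed subscheme $C\subset V$.

\begin{defn}
A \emph{germ} from $(X,B)$ to $(V,C)$ is a span of $S$-schemes
$X\leftarrow Z\to V$ such that:
\begin{itemize}
\item $Z\to X$ is syntomic of relative dimension $0$;
\item the \emph{support} $Z_0=Z\times_VC$ is finite over $X$, and $Z_0\to X$
factors through $B$.
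\end{itemize}
An isomorphism of germs is an isomorphism $Z^h\simeq Z'^h$ over $X\times_SV$,
where the \'etale neighborhoods are those of the supports.
\end{defn}

Germs are composed by fiber product, and the support of a composite is the
fiber product of the supports. We obtain a $(2,1)$-category $\Germ_S$, which is
symmetric monoidal under $(V,C)\otimes(V',C')=(V\times_SV',C\times_SC')$. The
pairs $(X,X)$ span a copy of $\Corr(\Sm_S)$. Let $\h(V,C)$ be the restriction
to this subcategory of the presheaf represented by $(V,C)$. Its base point is
the unique germ with empty support.

A \emph{map of pairs} is a morphism $v\colon V\to V'$ with
$v^{-1}(C')\subset C$ as subschemes. It defines a germ with $Z=V$. In
particular, there is a morphism $V\to\gamma_*\h(V,C)$ that sends $V-C$ to the
base point. Its adjoint
\[
\gamma^*(V/(V-C))\to\h(V,C)
\]
is natural for maps of pairs and is compatible with products and base change.

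\begin{prop}\label{prop:germs}
Every germ in $\h(V,C)(X)$ is represented, Nisnevich-locally on $X$, by a span
with $Z$ finite over $X$. The map $\gamma^*(V/(V-C))\to\h(V,C)$ is a Nisnevich
equivalence.
\end{prop}

\begin{proof}
Let $x\in X$. After passing to a Nisnevich neighborhood of $x$, each point of
$Z_0$ over $x$ has an open neighborhood in $Z$ that is finite over $X$ and has
no other point over $x$ \cite[Tag 02LL]{stacks}. Let $Z'$ be the sum of these
neighborhoods. The map $Z'_0\to Z_0$ is finite \'etale and has degree $1$ over
$x$, so it is an isomorphism after shrinking $X$. Thus $Z'$ is an \'etale
neighborhood of $Z_0$, which proves the first claim.

The same argument applies to every \'etale neighborhood of $Z_0$. Hence, for
$X$ henselian local, the stalk $\h(V,C)(X)$ is the groupoid of finite syntomic
spans in which every connected component of $Z$ meets the support. Sorting the
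components of a finite span gives an equivalence of $\Einfty$-monoids
\[
\h(V)(X)\simeq\h(V,C)(X)\times\h(V-C)(X).
\]
By semiadditivity, $\gamma^*(V/(V-C))$ is the sectionwise bar construction
$\lvert\h(V)\times\h(V-C)^{\times\bullet}\rvert$. The map in question is
therefore an equivalence on stalks.

It remains to see that this bar construction is a presheaf of groupoids. It is
the nerve of the category whose objects are finite syntomic spans and whose
morphisms are clopen immersions with image containing the support. This
category has pullbacks and all its morphisms are monic. So it admits a calculus
of fractions, and its nerve is $1$-truncated \cite[\S7]{DK}.
\end{proof}

\begin{cor}\label{cor:germs}
The symmetric monoidal functor $(V,C)\mapsto\gamma^*\Sus(V/(V-C))$ extends from
maps of pairs to a symmetric monoidal functor $\Germ_S\to\SHf(S)$, naturally
in $S$.
\end{cor}

\begin{proof}
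As a restricted Yoneda embedding, $(V,C)\mapsto\h(V,C)$ is lax symmetric
monoidal and lax natural in $S$. By Proposition~\ref{prop:germs}, the structure
maps become invertible after sheafification, since those of
$(V,C)\mapsto V/(V-C)$ do.
\end{proof}

\subsection{Contractibility}\label{ssec:criteria}
We say that a morphism $F\to G$ of presheaves on $\Sm_S$ has
\emph{contractible fibers} if, for every $X\in\Sm_S$ and every $X\to G$, the
presheaf $F\times_GX$ on $\Sm_X$ is motivically contractible. This can be
checked Nisnevich-locally on $X$.

\begin{lem}\label{lem:criteria}
\leavevmode

\noindent{\em(i)} A morphism with contractible fibers is a motivic equivalence,
and so are all its base changes.

\noindent{\em(ii)} Suppose that, on affine schemes, a presheaf of sets $F$ is
the union of subpresheaves $F_1\subset F_2\subset\dotsb$ such that each
inclusion $F_d\to F$ is $\A^1$-homotopic to a constant map. Then
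$\lvert F(X\times\Delta^\bullet)\rvert$ is contractible for $X$ affine, where
$\Delta^\bullet$ is the algebraic simplex. In particular, $F$ is motivically
contractible.
\end{lem}

\begin{proof}
For (i), write the target as a colimit of smooth schemes and use the
universality of colimits. For (ii), a map from a sphere to
$\lvert F(X\times\Delta^\bullet)\rvert$ factors through some
$\lvert F_d(X\times\Delta^\bullet)\rvert$, and so it is nullhomotopic.
\end{proof}

We call a presheaf of sets \emph{convex} if it is a translate, by a global
section, of a submodule of a presheaf of $\sO$-modules. A convex presheaf is
$\A^1$-contractible by the straight-line homotopy.

\section{The orientation}

In \S\ref{ssec:transpose} we construct coherent Thom isomorphisms in $\SHf$. In
\S\ref{ssec:orientation} we turn them into a morphism of $\Einfty$-rings
$\gamma^*\MGL\to\one$.

\subsection{Transfers along maps of vector bundles}\label{ssec:transpose}
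Let $E$ and $F$ be vector bundles of the same rank over a scheme $X$. A
morphism of $X$-schemes $\phi\colon F\to E$ is \emph{admissible} if it
preserves the zero section and is quasi-finite at every point of the zero
section. Vector bundles and admissible maps form a category $\sV(X)$, which is
symmetric monoidal under direct sum.

\begin{constr}\label{constr:transpose}
Let $\phi\colon F\to E$ be admissible and let $F^\circ\subset F$ be its open
quasi-finite locus. Locally on $X$, the graph of $\phi$ is cut out by $n$
equations in $\A^n_E$, where $n$ is the rank. Hence $F^\circ\to E$ is syntomic
of relative dimension $0$ \cite[Tags 00ST, 00SW]{stacks}, and the span
\[
E\xleftarrow{\ \phi\ }F^\circ\hookrightarrow F
\]
is a germ $\phi^t\colon(E,0)\to(F,0)$. It has no nontrivial automorphisms,
since its right leg is a monomorphism. The assignment $\phi\mapsto\phi^t$
respects composition, products, and base change. By
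Corollary~\ref{cor:germs}, we obtain a symmetric monoidal functor
\[
\sV(X)^\op\to\SHf(X),\qquad E\mapsto\gamma^*\Sus\Th(E),
\]
natural in $X$. If $\phi$ is a linear isomorphism, then $\phi^t$ is the map of
pairs $\phi^{-1}$. Thus this functor extends the usual one on the groupoid
$\Vect(X)$ of vector bundles.
\end{constr}

\begin{lem}\label{lem:End}
Let $\End_n(X)$ be the monoid of admissible endomorphisms of $\A^n_X$. If $X$
is affine, then $\lvert\End_n(X\times\Delta^\bullet)\rvert$ is contractible.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:criteria}(ii) to the filtration by degree. If $\phi$
has degree $<d$, consider
\[
(1-s)\,\phi+s\,(x_1^d,\dotsc,x_n^d),\qquad s\in\A^1.
\]
This map preserves the origin. Over a point where $s=0$, it is $\phi$. Over a
point where $s\neq0$, its zero locus is finite, because the $i$th equation
expresses $x_i^d$ by terms of lower degree. So it is admissible.
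\end{proof}

\begin{prop}\label{prop:rank}
The functor $\sV^\op\to\SHf$ factors, as a morphism of presheaves of symmetric
monoidal $\infty$-categories on schemes, through the rank map
$\sV^\op\to\underline\N$ to the constant Zariski sheaf.
\end{prop}

\begin{proof}
Let $\sW(X)=\coprod_n\mathrm B\End_n(X)^\op$, where $\mathrm B$ denotes the
one-object category associated with a monoid. This is a symmetric monoidal
category under products of maps, and $\sW\to\sV^\op$ is a Zariski equivalence.
The functor $\sW(X\times\Delta^m)\to\SHf(X\times\Delta^m)$ sends each object to
a power of $\T$, so it lands in the full subcategory $\SHf(X)$. This gives a
natural symmetric monoidal factorization
\[
\sW(X)\to\colim_{[m]\in\Delta^\op}\sW(X\times\Delta^m)\to\SHf(X).
\]
Since $\mathrm B$ preserves sifted colimits, the middle term is
$\coprod_n\mathrm B\lvert\End_n(X\times\Delta^\bullet)\rvert^\op$. By
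Lemma~\ref{lem:End}, the rank identifies it with $\N$ when $X$ is affine. We
conclude by Zariski sheafification.
\end{proof}

\subsection{The map from algebraic cobordism}\label{ssec:orientation}
We use the following facts from \cite[\S16]{BH}, in particular Remark~16.11 and
Theorem~16.13 there. Let $K$ be the Zariski sheafification of the group
completion of $\Vect$, and let $K^\circ\subset K$ be its rank $0$ part.
\begin{enumerate}
\item[(M1)] The functor $E\mapsto\Sus\Th(E)$ extends uniquely to an
$\Einfty$-map $J\colon K\to\Pic(\SH)$.
\item[(M2)] The functor $(f\colon X\to S,\xi)\mapsto f_\sharp J(\xi)$ extends
to a colimit-preserving symmetric monoidal functor
$\Pre(\Sm_S)_{/K^\circ}\to\SH(S)$. The $\Einfty$-ring $\MGL_S$ is the image of
the final object, and it is stable under base change.
\item[(M3)] The maps $\Vect_n\to K^\circ$, $E\mapsto E-\sO^n$, identify
$\MGL_S$ with $\colim_n\Susn\Th(U_n)$, where $U_n$ is the universal bundle over
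the stack $\Vect_n$ of rank $n$ bundles.
\end{enumerate}

\begin{cor}\label{cor:trivialization}
The $\Einfty$-map $\gamma^*J\colon K^\circ\to\Pic(\SHf)$ of presheaves on
schemes has a nullhomotopy with the following property. For
$\phi\colon\A^n_X\to E$ admissible, the resulting equivalence
$\gamma^*J(E-\sO^n)\simeq\one$ is $\Sigma_\T^{-n}\phi^t$, naturally in
$(X,E,\phi)$.
\end{cor}

\begin{proof}
The map $\underline\N\to\SHf$ of Proposition~\ref{prop:rank} sends $1$ to the
invertible object $\T$, so it extends to an $\Einfty$-map
$\rho\colon\underline\Z\to\Pic(\SHf)$. By group completion, the factorization
on $\Vect$ extends to an equivalence of $\Einfty$-maps
$\alpha_\xi\colon\gamma^*J(\xi)\simeq\rho(\operatorname{rk}\xi)$ on $K$. Its
restriction to $K^\circ$ is the nullhomotopy. Since $\alpha$ is natural on
$\sV^\op$, we have $\alpha_E\simeq\alpha_{\sO^n}\circ\phi^t$. Tensoring with
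$\alpha_{-\sO^n}$ gives the stated property.
\end{proof}

\begin{constr}\label{constr:tau}
For both $\SH$ and $\SHf$, the functor $(f\colon X\to S,A)\mapsto f_\sharp A$
is left adjoint to the inclusion of the fiber over $S$ into the associated
Cartesian fibration over $\Sm_S$. By base change and the projection formula,
these functors are symmetric monoidal localizations, and they commute with
$\gamma^*$. Hence (M2) and Corollary~\ref{cor:trivialization} yield a morphism
of $\Einfty$-rings
\[
\tau_S\colon\gamma^*\MGL_S\simeq
\colim_{(f,\xi)}f_\sharp\gamma^*J(\xi)\simeq
\colim_{(f,\xi)}f_\sharp\one\simeq\gamma^*\Sus K^\circ_+\to\one,
\]
where the last map is induced by $K^\circ\to S$. The nullhomotopy is defined on
all schemes, so $\tau_S$ is the pullback of $\tau_{\Spec\Z}$. In this way
$\tau_S$ is natural in $S$.
\end{constr}

\section{Geometric models of free spectra with transfers}\label{sec:models}

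In this section $S$ is affine and $Y$ is a smooth affine $S$-scheme with an
\'etale map $\pi\colon Y\to\A^r_S$. Put
\[
Q_n(Y)=\gamma_*\h(\A^n\times Y,0\times Y).
\]
A section over $X$ is thus a germ $(Z,\psi,g)$ with $\psi\colon Z\to\A^n$,
$g\colon Z\to Y$, and support $Z_0=\psi^{-1}(0)$. These presheaves form a
prespectrum, with bonding maps
\[
Q_n(Y)\wedge\T^k\to Q_{n+k}(Y),\qquad((Z,\psi,g),t)\mapsto(Z,(\psi,t),g).
\]
By Lemma~\ref{lem:forget}(ii) and Proposition~\ref{prop:germs},
\[
\gamma_*\gamma^*\Sus Y_+\simeq\colim_n\Susn Q_n(Y).
\]
We compute this spectrum in three steps:
\begin{itemize}
\item in \S\ref{ssec:embedded} we reduce to germs whose support embeds in $X$;
\item in \S\ref{ssec:labels} we split off the factor $Y_+$;
\item in \S\ref{ssec:equations} we identify what remains with a Thom space.
\end{itemize}

\subsection{Embedding the support}\label{ssec:embedded}
Let $Q_n^\emb(Y)\subset Q_n(Y)$ be the subpresheaf of germs for which
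$Z_0\to X$ is a closed immersion. These subpresheaves contain the base point
and are preserved by the bonding maps.

\begin{prop}\label{prop:embedded}
The map $\colim_n\Susn Q_n^\emb(Y)\to\colim_n\Susn Q_n(Y)$ is an equivalence.
\end{prop}

\begin{proof}
We omit $Y$ from the notation. Let $R_{n,k}(X)$ be the groupoid of germs in
$Q_n(X)$ equipped with a map $\iota\colon Z^h\to\A^k$ that induces a closed
immersion $Z_0\to\A^k_X$. Let $R_{n,k}^\emb\subset R_{n,k}$ be the preimage of
$Q_n^\emb$. Appending a zero coordinate to $\iota$ defines
$R_{n,k}\to R_{n,k+1}$.

We claim that $\colim_kR_{n,k}\to Q_n$ has contractible fibers. By
Proposition~\ref{prop:germs}, it suffices to consider a germ with $X$ affine
and $Z$ finite over $X$. Choose a closed immersion $\iota_0\colon Z\to\A^m_X$.
On the $k$th stage of the fiber, the homotopy $((1-s)\iota,s\iota_0)$ joins
$(\iota,0)$ to the constant $(0,\iota_0)$. It embeds the support, because
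locally on $\A^1$ either $s$ or $1-s$ is a unit. The claim follows from
Lemma~\ref{lem:criteria}(ii). By Lemma~\ref{lem:criteria}(i),
\[
\colim_kR_{n,k}/R_{n,k}^\emb\to Q_n/Q_n^\emb
\]
is then a motivic equivalence.

We must show that $\colim_n\Susn(Q_n/Q_n^\emb)$ vanishes. By the above, any map
to it from a compact spectrum factors through some
$\Susn(R_{n,k}/R_{n,k}^\emb)$. So it is enough to prove that the map
\[
\sigma\colon(R_{n,k}/R_{n,k}^\emb)\wedge\T^k\to Q_{n+k}/Q_{n+k}^\emb
\]
induced by the bonding map is motivically null. Define
\begin{gather*}
H\colon R_{n,k}\times\bP^k\times\A^1\to Q_{n+k},\\
((Z,\psi,g,\iota),t,s)\mapsto(Z^t,(\psi,t-s\iota),g),
\end{gather*}
where $Z^t\subset Z$ is the open subscheme on which $t$ lies in
$\A^k=\bP^k-\bP^{k-1}$. The new support is the equalizer of
$t,s\iota\colon Z_0\rightrightarrows\bP^k$. It is closed in $Z_0$, hence finite
over $X$, so $H$ is well defined. The value of $H$ lies in $Q_{n+k}^\emb$ in
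each of the following cases:
\begin{itemize}
\item if $Z_0\to X$ is a closed immersion, since the new support is closed in
$Z_0$;
\item if $t$ factors through $\bP^{k-1}$, since the new support is empty;
\item if $s=1$, since the new support is the pullback of the closed immersion
$\iota\colon Z_0\to\bP^k_X$ along the section $t\colon X\to\bP^k_X$.
\end{itemize}
Thus $H$ is a nullhomotopy of the map
$(R_{n,k}/R_{n,k}^\emb)\wedge(\bP^k/\bP^{k-1})\to Q_{n+k}/Q_{n+k}^\emb$ given
by $s=0$. When $s=0$, the support is empty for $t$ in $\bP^k-0$, and $H$ is the
bonding map for $t$ in $\A^k$. So this map corresponds to $\sigma$ under the
motivic equivalences $\bP^k/\bP^{k-1}\to\bP^k/(\bP^k-0)\leftarrow\T^k$.
\end{proof}

\subsection{Splitting off the target}\label{ssec:labels}
Let $W\subset X$ be a closed subscheme and let $F$ be a presheaf on $\Sm_X$
with $F(\varnothing)=*$. For $X'\in\Sm_X$, we write $W'=W\times_XX'$ and
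\[
F_W(X')=\colim_UF(U),
\]
where $U$ ranges over the \'etale neighborhoods of $W'$ in $X'$. At points
over $W$, the map $F\to F_W$ is an equivalence on stalks. At all other points
the stalks of $F_W$ are contractible. If $F$ is convex, so is $F_W$.

\begin{prop}\label{prop:labels}
Let $a\colon Q_n^\emb(S)\wedge Y_+\to Q_n^\emb(Y)$ be the map sending a germ
$(Z,\psi)$ and a morphism $X\to Y$ to $(Z,\psi,Z\to X\to Y)$. Then $a$ is a
motivic equivalence.
\end{prop}

\begin{proof}
Let $\bar Q(X)$ be the groupoid of germs $(Z,\psi)\in Q_n^\emb(S)(X)$ equipped
with an $S$-morphism $g_0\colon Z_0\to Y$, and let
$b\colon Q_n^\emb(Y)\to\bar Q$ restrict $g$ to the support. We show that both
$b$ and $ba$ have contractible fibers. Fix $(Z,\psi,g_0)\in\bar Q(X)$ with $X$
affine, and regard $W=Z_0$ as a closed subscheme of both $Z$ and $X$.

For $V\in\{Z,X\}$ and $X'\in\Sm_X$, let $L_V(X')$ be the set of $S$-morphisms
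$(V\times_XX')^h\to Y$ that restrict to $g_0$ on $W'$. The fiber of $b$ is
$L_Z$. The fiber of $ba$ sends $X'$ to a point if $W'$ is empty, and otherwise
to the set of morphisms $X'\to Y$ extending $g_0$. It maps to $L_X$ by a
bijection on stalks.

Since $\pi$ is \'etale, composition with $\pi$ identifies $L_V(X')$ with the
set of $r$-tuples of functions on $(V\times_XX')^h$ that restrict to $\pi g_0$.
There is such a tuple over $X$ itself, because $W$ is closed in the affine
scheme $X$. Hence $L_Z$ and $L_X$ are convex.
\end{proof}

\subsection{Choosing equations}\label{ssec:equations}

\begin{constr}\label{constr:theta}
Let $P_n(X)$ be the groupoid of pairs $(E,\phi)$, where $E$ is a vector bundle
of rank $n$ over $X$ and $\phi\colon\A^n_X\to E$ is admissible. Let
$D_n\to P_n$ be the tautological bundle, whose sections are triples
$(E,\phi,e)$ with $e\in E(X)$, and let $M_n=\Th(D_n)$. The maps
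$(E,\phi)\mapsto(E\times\A^1,\phi\times\id)$ make $(M_n)_n$ a prespectrum. By
Lemma~\ref{lem:End}, $P_n\to\Vect_n$ has contractible fibers. So
$M_n\to\Th(U_n)$ is a motivic equivalence, and (M3) gives
\[
\MGL_S\simeq\colim_n\Susn M_n.
\]

Setting $q=\phi-e$, we identify $D_n(X)$ with the groupoid of pairs $(E,q)$,
where $q\colon\A^n_X\to E$ is any $X$-morphism that is quasi-finite along the
zero section. Near the zero section, $q^{-1}(0)=\phi^{-1}(e)$ is syntomic of
relative dimension $0$ over $X$, by Construction~\ref{constr:transpose}.
Together with its projection to $\A^n$, it defines a germ, whose support is the
zero locus of $e$ in $X$. We obtain maps
\[
\theta\colon M_n\to Q_n^\emb(S),\qquad(E,q)\mapsto q^{-1}(0),
\]
which commute with the bonding maps.
\end{constr}

\begin{prop}\label{prop:equations}
The map $\theta\colon M_n\to Q_n^\emb(S)$ is a motivic equivalence.
\end{prop}

\begin{proof}
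We first check that every germ $(Z,\psi)\in Q_n^\emb(S)(X)$ is locally of the
form $\theta(\A^n_X,p)$. Let $X$ be henselian local with closed point $x$, and
assume that the support is nonempty. It then has a single closed point, so by
Proposition~\ref{prop:germs} we may take $Z$ local and finite over $X$. The
Artinian local algebra $\sO(Z_x)$ satisfies $\sO(Z_x)/(\psi)=\kappa(x)$, so it
is generated by $\psi$. By Nakayama's lemma, $\psi\colon Z\to\A^n_X$ is a
closed immersion. As $Z_x$ is a complete intersection of dimension $0$, its
ideal has $n$ generators at the origin. By flatness and Nakayama's lemma, the
ideal of $Z$ is generated at $(x,0)$ by $n$ polynomials $p=(p_1,\dotsc,p_n)$.
The map $p$ is quasi-finite at $(x,0)$, hence along the zero section, as
required.

The fiber of $\theta$ over the base point is a point. It therefore remains to
show that the fiber over $\theta(\A^n_X,p)$ is motivically contractible, for
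$X\in\Sm_S$ and $(\A^n_X,p)\in D_n(X)$. Let $W\subset X$ be the support of this
germ, and let $F$ be the fiber of $D_n\to Q_n^\emb(S)$ over it. The fiber of
$\theta$ sends $X'$ to a point if $W'$ is empty and to $F(X')$ otherwise, so it
is Nisnevich equivalent to $F_W$.

Let $\sI\subset\sJ$ be the ideal sheaves on $\A^n_{X'}$ of $p^{-1}(0)$ and of
$W'\times0$. Two closed subschemes of $\A^n_{X'}$ define isomorphic germs
exactly when they agree near the zero section, since the henselization of a
local ring is faithfully flat. The isomorphism is then unique. Thus $F(X')$ is
the groupoid of pairs $(E,q)\in D_n(X')$ such that the components of $q$
generate $\sI$ near the zero section. Consider the convex presheaves
\begin{align*}
A(X')&=\{q\in\sO(\A^n_{X'})^n:
 q\equiv p\bmod\sI\sJ\text{ at every point of }W'\times0\},\\
G(X')&=\{c\in\mathrm{Mat}_n(\sO(X')):c|_{W'}=1\}.
\end{align*}
Then $G_W$ is a presheaf of groups acting on $A_W$. By Nakayama's lemma, every
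$q\in A(X')$ generates $\sI$ near $W'\times0$, so $(\A^n,q)$ is a section of
$F$ over an open neighborhood of $W'$. This defines a map from the homotopy
quotient
\[
\lvert A_W\times G_W^{\times\bullet}\rvert\to F_W.
\]
Its source is motivically contractible, because each term is convex.

To conclude, we show that this map is an equivalence on stalks. Let $X'$ be
henselian local with closed point over $W$, and let $(E,q)\in F(X')$. Since $p$
presents a relative complete intersection near $W'\times0$, it is a basis of
$\sI/\sI^2$ there \cite[Tag 00SV]{stacks}. So it is a basis of the
$\sO_{W'}$-module $\sI/\sI\sJ$. The map $E^\vee|_{W'}\to\sI/\sI\sJ$ induced by
$q$ is a surjection between free modules of rank $n$, hence an isomorphism. A
trivialization of $E$ carries $q$ into $A(X')$ if and only if the corresponding
basis of $E^\vee$ lifts the basis $p$. As $X'$ is local, such bases exist, and
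they form a torsor under $G(X')$.
\end{proof}

Combining Propositions \ref{prop:embedded}, \ref{prop:labels}, and
\ref{prop:equations}, we get:

\begin{cor}\label{cor:model}
The maps $\theta_Y=a\circ(\theta\wedge\id)\colon M_n\wedge Y_+\to Q_n(Y)$
induce an equivalence
\[
\colim_n\Susn(M_n\wedge Y_+)\simeq\colim_n\Susn Q_n(Y).
\]
\end{cor}

\section{Modules over algebraic cobordism}

It remains to observe that the equivalence of Corollary~\ref{cor:model} is
induced by the orientation $\tau$. The reason is that both are defined by the
germs $\phi^t$.

\subsection{The comparison functor}
Extension of scalars along $\tau_S$ defines a colimit-preserving symmetric
monoidal functor
\[
\Phi\colon\Mod_{\MGL}(\SH(S))\to\SHf(S),\qquad
N\mapsto\gamma^*N\otimes_{\gamma^*\MGL}\one,
\]
natural in $S$. Its composite with the free module functor is $\gamma^*$, so
its right adjoint $\Psi$ lifts the forgetful functor $\gamma_*$. The following
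statement therefore implies the theorem of the introduction.

\begin{thm}\label{thm:main}
For every scheme $S$, the functor $\Phi$ is an equivalence.
\end{thm}

\begin{proof}
Both sides are Zariski sheaves in $S$, so we may assume $S$ affine. By
Lemma~\ref{lem:forget}(ii), $\Psi$ is conservative and preserves colimits. It
also commutes with $\Sigma_\T^{-1}$, since $\Phi$ does. Hence it suffices to
show that the unit of the adjunction is invertible on $\MGL\otimes\Sus Y_+$,
for $Y$ as in Section~\ref{sec:models}. This unit is the map
\[
u\colon\MGL\otimes\Sus Y_+\to\gamma_*\gamma^*\Sus Y_+
\]
adjoint to $\tau_S\otimes\id$. We claim that for every $n$ the square
\[
\begin{tikzcd}
\Susn(M_n\wedge Y_+)\ar{r}{\theta_Y}\ar{d}&\Susn Q_n(Y)\ar{d}\\
\MGL\otimes\Sus Y_+\ar{r}{u}&\gamma_*\gamma^*\Sus Y_+
\end{tikzcd}
\]
commutes up to homotopy. Indeed, $M_n$ is the colimit of the spaces $\Th(E)$
over all $X\in\Sm_S$ and $(E,\phi)\in P_n(X)$. By
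Corollary~\ref{cor:trivialization}, the restriction of $u$ to
$\Susn(\Th(E)\wedge Y_+)$ is induced, naturally in $(X,E,\phi)$, by the germ
\[
E\times_SY\xleftarrow{\ \phi\times\id\ }(\A^n_X)^\circ\times_SY
\longrightarrow\A^n\times Y.
\]
The corresponding map $\Th(E)\wedge Y_+\to Q_n(Y)$ sends $(e,y)$ to the germ
$\phi^{-1}(e)$, mapped to $Y$ through $y$. This is the definition of
$\theta_Y$, which proves the claim.

Let $C\in\SH(S)$ be compact. After applying $[C,-]$, the vertical maps exhibit
the bottom groups as the colimits over $n$ of the top ones. So $[C,u]$ is the
colimit of the maps $[C,\theta_Y]$, and it is bijective by
Corollary~\ref{cor:model}. Since $\SH(S)$ is compactly generated, $u$ is an
equivalence.
\end{proof}

\begin{rem}\label{rem:flat}
The complete intersection condition plays no role in Lemma~\ref{lem:forget} or
in Propositions \ref{prop:germs}, \ref{prop:embedded}, and \ref{prop:labels}.
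Their proofs apply verbatim to finite locally free correspondences. They show
that $\gamma_*\one\otimes\Sus Y_+\to\gamma_*\gamma^*\Sus Y_+$ is an equivalence
in that setting too. Over an affine base, motivic spectra with finite locally
free transfers are therefore modules over $\gamma_*\one$. Over a perfect field,
Bachmann identified $\gamma_*\one$ with the effective K-theory spectrum
$\mathrm{kgl}$, and he obtained the description by modules after inverting the
exponential characteristic \cite[\S4]{Bac}.
\end{rem}

\end{document}
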